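\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Ind}{Ind}
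\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}

\title[Analytic completions]{Analytic completions of module categories for vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every vertex operator algebra $V$, we construct a cocomplete braided monoidal category of analytic $V$-modules. All generalized $V$-modules embed in it fully faithfully, and its tensor products represent logarithmic intertwining operators and genus-zero conformal blocks. No cofiniteness, unitarity, or grading restriction on modules is assumed. After a completion of the unit object, the embedding stays fully faithful on grading-restricted modules and becomes braided monoidal on any given rigid tensor category of $C_1$-cofinite modules. As applications, we treat arbitrary conformal extensions and place all Virasoro Verma modules in a braided monoidal category at every central charge.
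\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intertwining operators are defined among arbitrary modules for a vertex operator algebra $V$, but they are known to assemble into a braided tensor category only for special classes of modules. The theory of Huang--Lepowsky--Zhang \cite{HLZ} gives sufficient conditions. Huang has recently shown that the category $\cC^1_V$ of $C_1$-cofinite modules is braided monoidal for every $V$ \cite{Hu3}. McRae has shown that it is rigid if $V$ is simple and self-contragredient and $\cC^1_V$ is closed under contragredients \cite{Mc}.

To study infinite-order extensions, Creutzig, McRae, and Yang extended the tensor structure of a suitable category $\cC$ to its direct limit completion $\Ind(\cC)$ \cite{CMY}. They required the new objects to be actual $V$-modules and the tensor product to be universal for intertwining operators. McRae and Negron have since done this for $\cC^1_V$ with $V$ arbitrary \cite{MN}.

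These results reach the modules that are unions of $C_1$-cofinite modules, for $V$ or for a subalgebra. Generic Virasoro Verma modules are not of this kind, and they behave quite differently. Two of them fuse into a continuum of modules, and their four-point conformal blocks satisfy no differential equation. Huang singles out the problem of going beyond $C_1$-cofiniteness in the introduction to \cite{Hu3}, with Liouville theory as the main example.

In this paper, we obtain a braided monoidal category without finiteness assumptions by completing the modules themselves. An \emph{analytic $V$-module} assigns a topological vector space $X(D)$ to each smooth Jordan domain $D\subset\CC$, thought of as the space of states created inside $D$. Vertex operators at points of $D\setminus\ov{D'}$ map $X(D')$ to $X(D)$. An \emph{analytic intertwining operator} is a family of $V$-bilinear maps $X_1(D_1)\times X_2(D_2)\to X_3(D)$, one for each pair of disjoint domains in $D$ and each branch of $\log(z_1-z_2)$ on $D_1\times D_2$. Our main result is the following.

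\begin{thm}\label{thm:main}
Let $V$ be any vertex operator algebra. The category $\An(V)$ of analytic $V$-modules is a cocomplete $\CC$-linear braided monoidal category whose tensor product preserves colimits in each variable. Moreover:
\begin{enumerate}
\item The tensor product is universal for analytic intertwining operators. Products and iterates of these operators always exist, and the associativity isomorphisms identify them.
\item There is a fully faithful functor $W\mapsto\wh W$ from the category of all generalized $V$-modules to $\An(V)$. It preserves direct limits, and $\wh V$ is the unit object.
\item There is a second functor $W\mapsto\check W$ such that, naturally in all generalized $V$-modules,
\[
\Hom(\wh W_1\tens\wh W_2,\check W_3)\cong\cV^{W_3}_{W_1,W_2},
\]
the space of logarithmic intertwining operators of type $\binom{W_3}{W_1\,W_2}$. More generally, $\Hom(\wh W_1\tens\cdots\tens\wh W_n,\check W)$ is the space of genus-zero conformal blocks with inputs $W_1,\ldots,W_n$ and output $W$.
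\end{enumerate}
\end{thm}

Two functors occur because an intertwining operator takes values in a completion of its target. They are analogous to the minimal and maximal globalizations of a Harish-Chandra module \cite{Sc}. To recover a known vertex tensor category as a monoidal subcategory, we complete the unit object further.

\begin{thm}\label{thm:compare}
Let $\cC$ be a full monoidal subcategory of $\cC^1_V$. There is a commutative algebra $A$ in $\An(V)$, in which $\wh V$ has dense image, such that $A\tens A\cong A$. Its modules form a full subcategory $\An_\cC(V)$ of $\An(V)$ that is closed under $\tens$ and is braided monoidal with unit $A$. The functor $G(W)=\wh W\tens A$ has the following properties:
\begin{enumerate}
\item It is fully faithful on all grading-restricted generalized modules and their directed unions.
\item If $\cC$ is rigid, then $G:\cC\to\An_\cC(V)$ is braided monoidal. If $\cC$ also satisfies the hypotheses of \cite[Theorem 1.1]{CMY}, then $G$ is braided monoidal on $\Ind(\cC)$.
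\item If $V$ is strongly generated by vectors of weight $1$ or $2$, then
\[
\Hom(G(W_1)\tens G(W_2),\check W_3)\cong\cV^{W_3}_{W_1,W_2}
\]
for all grading-restricted generalized modules $W_1$, $W_2$, $W_3$.
\end{enumerate}
\end{thm}

Extension theory now requires no hypothesis on how the larger algebra decomposes.

\begin{thm}\label{thm:ext}
Let $V\subseteq U$ be any conformal embedding of vertex operator algebras. The unit object of $\An(U)$ is a commutative algebra in $\An(V)$, and its category of local modules is braided monoidally equivalent to $\An(U)$.
\end{thm}

The main idea is that associativity becomes a topological fact once domains of arbitrary shape are allowed. Any two of three disjoint domains can be enclosed by a fourth that avoids the third. We show that the choices compatible with a given branch form a connected poset. This gives Proposition \ref{prop:Fubini}, which plays the role of the Fubini theorem in \cite{CMY}. Differential equations are needed only for Theorem \ref{thm:compare}. We do not claim that $\An(V)$ is abelian or has a twist, nor that products of arbitrary formal intertwining operators converge.

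Several ingredients come from earlier work. Our tensor product is a Day convolution \cite{Da} followed by Pareigis's construction of local modules \cite{Par}. Viewing a vertex algebra as a commutative algebra goes back to Borcherds \cite{Bo}. The algebra $\wh V$ is a variant of the factorization algebras of \cite{CG,Br} and is related to the completions in \cite{Hu1}. Comparing posets of discs with configuration spaces is a method used in \cite{Lu}. In the unitary setting, localization in regions produces braided categories of superselection sectors \cite{FRS,BCS}, and Section \ref{sec:compare} is close in spirit to Gui's categorical extensions \cite{Gu1}. Moriwaki obtained a pseudo-braided structure from conformal blocks of $C_1$-cofinite modules \cite{Mo}. For a probabilistic approach to Virasoro conformal blocks, see \cite{BGKRX}.

The paper is arranged as follows. Section \ref{sec:blocks} treats conformal blocks of generalized modules. Section \ref{sec:nets} constructs a braided monoidal category of nets, independent of $V$. We prove Theorem \ref{thm:main} in Section \ref{sec:an} and Theorem \ref{thm:compare} in Section \ref{sec:compare}. Section \ref{sec:exam} contains the proof of Theorem \ref{thm:ext} and examples.

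\section{Intertwining operators and conformal blocks}\label{sec:blocks}

We use the definitions in \cite[Section 2]{CMY}. In particular, a \emph{generalized module} is a weak module $W=\bigoplus_{h\in\CC}W_{[h]}$ graded by generalized $L(0)$-eigenvalues, with no restriction on the grading. Set $W'=\bigoplus_h W_{[h]}^*$. Let $\ov W$ be the space of $(w_h)\in\prod_h W_{[h]}$ such that, for each $h$, we have $w_{h-k}=0$ for large $k\in\NN$. For grading-restricted $W$ this is the usual algebraic completion. We write $\pi_h:\ov W\to W_{[h]}$ for the projection.

Holomorphy and convergence in $\ov W$ always mean holomorphy and convergence after pairing with each $w'\in W'$. For a holomorphic map from a connected complex manifold to $\ov W$, the truncation is uniform, since countably many proper analytic subsets cannot cover the manifold.

Let $C_n$ be the space of $n$ distinct ordered points in $\CC$, and let $\tC_n$ be its universal cover. Fix a lift of the set of real configurations $z_1>\cdots>z_n$, and call its points \emph{standard}. Let $\sigma_i$ be the lift to $\tC_n$ of the transposition $(i\;i+1)$ given by a counterclockwise half-turn. For $n=2$, it adds $\pi i$ to the logarithm of the difference of the two points. For $y\in\tC_{n-1}$ and small $t\neq0$ with a choice of $\log t$, let $y\circ_i t\in\tC_n$ be the lift of $(\ldots,y_i+t,y_i,\ldots)$ that is continuous in $(y,\log t)$ and is standard when $y$ is standard and $\log t$ is real.

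\begin{lem}\label{lem:exp}
Let $p$ be a polynomial with $p(0)\neq0$, and let $T$ be the monodromy operator on holomorphic functions $g$ on the universal cover of an annulus or punctured disc centered at $0$. Then $p(T)g=0$ if and only if $g$ has a normally convergent expansion
\[
g=\sum c_{h,k}\,t^h(\log t)^k
\]
over the pairs $(h,k)$ such that $e^{2\pi ih}$ is a root of $p$ of multiplicity greater than $k$. In this case $c_{h,k}=\int g\,d\mu_{h,k}$ for a compactly supported measure $\mu_{h,k}$ that is independent of $g$ and lies over any chosen circle about $0$ in the domain. The same holds in several variables on a logarithmically convex Reinhardt domain in $(\CC^\times)^n$.
\end{lem}
\begin{proof}
Polynomials in $T$ project $g$ onto the generalized eigenspaces of $T$. Each component has the form $t^h\sum_k g_k(t)(\log t)^k$ with $g_k$ single-valued. Each $g_k$ is a combination of the $T^jg$ with coefficients in $t^{-h}\CC[\log t]$ that depend only on $p$. Now apply Laurent's theorem to $g_k$. The converse is clear.
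\end{proof}

We will often consider the assertion that a function has such an expansion, for a fixed $p$, with prescribed coefficients that are holomorphic in some further variables. The lemma gives two principles:
\begin{enumerate}
\item[(P1)] The assertion is preserved by analytic continuation in the further variables.
\item[(P2)] It is preserved by locally uniform limits, and hence by integration over a compact set of parameters.
\end{enumerate}

\begin{defi}
Let $W_1,\ldots,W_n,W$ be generalized modules. A \emph{conformal block} $\Psi\in\CB(W_1,\ldots,W_n;W)$ assigns linearly to $w\in W_1\otimes\cdots\otimes W_n$ a holomorphic function $\Psi(w;\cdot):\tC_n\to\ov W$, subject to two conditions. First, applying $L(-1)$ to the $i$th factor of $w$ has the effect of $\partial/\partial z_i$. Second, the \emph{Ward identity}
\begin{equation}\label{eqn:Ward}
\Res_x\rho(x)Y_W(v,x)\Psi(w;z)=\sum_{i=1}^n\Psi\big(\cdots\otimes\Res_x\rho(z_i+x)Y_{W_i}(v,x)w_i\otimes\cdots;z\big)
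\end{equation}
holds for $v\in V$ and rational functions $\rho$ with poles in $\{z_1,\ldots,z_n,\infty\}$. Here $\rho$ is expanded at $x=\infty$ on the left and at $x=0$ on the right.
\end{defi}

A block is determined by its values at one point of $\tC_n$, by Taylor's theorem. For $n=1$, the map $\Psi(\cdot;0)$ commutes with all modes, including $L(0)$, so it takes values in $W$. For $n=2$, the Ward identity says that $\Psi(\cdot;(1,0))$ is a $P(1)$-intertwining map. These correspond to intertwining operators by \cite[Part III, Proposition 4.8]{HLZ}, whose proof uses no grading restriction. Thus
\begin{equation}\label{eqn:small_n}
\CB(W_1;W)\cong\Hom_V(W_1,W),\qquad\CB(W_1,W_2;W)\cong\cV^W_{W_1,W_2},
\end{equation}
where $f$ and $\cY$ correspond to the blocks $e^{zL(-1)}f(w_1)$ and $e^{z_2L(-1)}\cY(w_1,z_1-z_2)w_2$.

An \emph{insertion} is a formal product $b=v_1(x_1)\cdots v_k(x_k)$, $k\geq0$, of vectors $v_a\in V$ placed at distinct points. We will consider functions $\xi$ of an insertion and possibly of further factors $w_i(z_i)$ with $w_i\in W_i$. They are always multilinear in the vectors, holomorphic where the points are distinct, and single-valued in the $x_a$. We name four conditions on such functions:
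\begin{enumerate}
\item[(S)] $\xi$ is symmetric in the factors $v_a(x_a)$.
\item[(D)] Applying $L(-1)$ to $w_i$ has the effect of $\partial/\partial z_i$.
\item[(O)] For any factor $u(y)$, with $u$ in $V$ or in $W_i$, the Laurent expansion of $\xi(v(x)\cdots u(y)\cdots)$ at $x=y$ is $\sum_j(x-y)^{-j-1}\xi(\cdots(v_ju)(y)\cdots)$.
\item[(O$_\infty$)] $\xi$ takes values in $\ov W$, and the Laurent expansion of $\xi(v(x)\cdots)$ at $x=\infty$ is $\sum_jx^{-j-1}v_j\,\xi(\cdots)$.
\end{enumerate}
The next lemma is propagation of vacua \cite{TUY}. We give a proof because our modules need not be lower bounded.

\begin{lem}\label{lem:prop}
Every conformal block $\Psi$ extends to a function $\Psi(b;w;z)$ of insertions $b$ in $\CC\setminus\{z_1,\ldots,z_n\}$ that satisfies \textup{(S)}, \textup{(D)}, \textup{(O)}, and \textup{(O$_\infty$)}.
\end{lem}
\begin{proof}
Fix the vectors, and for large $N$ put
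\[
H=Y_W(v_1,x_1)\cdots Y_W(v_k,x_k)\Psi(w;z),\qquad P=\prod_{a<a'}(x_a-x_{a'})^N\prod_{a,i}(x_a-z_i)^N.
\]
The Ward identity for $\rho=x^j\prod_i(x-z_i)^N$, $j\geq0$, shows that $PH$ has no negative powers of $x_k$. By locality it has no negative powers of any $x_a$. Since $\Psi(w;z)$ is truncated, each weight component of $PH$ is then a polynomial in the $x_a$, and these components are truncated as well.

Define $\Psi(b;w;z)$ by dividing these polynomials by $P$. By induction on $k$, the series $\langle w',H\rangle$ lies in the field $\CC((x_k^{-1}))\cdots((x_1^{-1}))$. It is therefore the expansion of $\langle w',\Psi(b;w;z)\rangle$ for $|x_1|>\cdots>|x_k|>\max|z_i|$. This gives (O$_\infty$) and (D), and locality gives (S).

Condition (O) for two vectors of $V$ follows from the iterate formula for $Y_W((v_1)_jv_2,x_2)$. Indeed, the residue at $x_1=x_2$ is the difference of the integrals over circles just outside and just inside $|x_1|=|x_2|$. For (O) at $z_i$ when $k=1$, compare \eqref{eqn:Ward} with the residue theorem. The function $\rho$ can have any prescribed finite Laurent jet at $z_i$ while vanishing to high order at the other $z_{i'}$, so the Laurent coefficients agree. For general $k$, apply this to the variable $x_k$ in each coefficient of the expansion in $x_1,\ldots,x_{k-1}$.
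\end{proof}

Finally, we record what we need about $C_1$-cofinite modules. It is used only in Section \ref{sec:compare}.

\begin{thm}[\cite{Hu3}, building on \cite{Hu2,HLZ}]\label{thm:Huang}
The category $\cC^1_V$ of $C_1$-cofinite grading-restricted generalized modules is braided monoidal with unit $V$. Each $M\tens N$ is spanned by the coefficients of a universal intertwining operator $\cY$, and
\begin{gather*}
l(\cY(v,t)m)=Y(v,t)m,\qquad r(\cY(m,t)v)=e^{tL(-1)}Y(v,-t)m,\\
\cR(\cY(m_1,t)m_2)=e^{tL(-1)}\cY(m_2,e^{\pi i}t)m_1,\\
\ov\cA\big(\cY(m_1,z_1)\cY(m_2,z_2)m_3\big)=\cY(\cY(m_1,z_1-z_2)m_2,z_2)m_3,
\end{gather*}
the last for real $z_1>z_2>z_1-z_2>0$. Products $\cY(m_1,z_1)\cdots\cY(m_n,z_n)m_{n+1}$ converge absolutely for $|z_1|>\cdots>|z_n|>0$ and extend to multivalued holomorphic functions of distinct non-zero $z_i$.
\end{thm}

Modules in $\cC^1_V$ are finitely generated \cite[Section 2]{CMY}. Hence the exponents in each $\cY$ lie in finitely many cosets of $\ZZ$, and the powers of logarithms are bounded.

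\section{Nets as a braided monoidal category}\label{sec:nets}

A \emph{weak space} is a complex vector space $E$ with a separating space $E^*$ of linear functionals, and with the weak topology they define. We need only some elementary properties of this category; see also \cite{Ba}. To form a colimit, take the colimit of vector spaces with all compatible families of functionals, and divide by their common kernel. The epimorphisms are the maps with dense image. The tensor product $E\otimes F$ is the algebraic one, with the separately continuous bilinear forms as functionals. Iterated tensor products represent separately continuous multilinear maps. The functor $-\otimes F$ preserves colimits, because it is left adjoint to $\Hom(F,-)$ with the topology of pointwise convergence. We regard $\ov W$ as a weak space with functionals $W'$.

A \emph{disc} is the interior of a smooth Jordan curve in $\CC$. It is \emph{round} if the curve is a circle. Write $D'\Subset D$ if $\ov{D'}\subset D$, and $D'\leq D$ if $D'=D$ or $D'\Subset D$. Let $\tC_n(D)\subset\tC_n$ be the preimage of the configurations in $D$. It is connected and simply connected.

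\begin{defi}
A \emph{net} is a functor $X$ from the poset of discs to weak spaces such that $X(D)=\varinjlim_{D'\Subset D}X(D')$ for all $D$. Morphisms are natural transformations.
\end{defi}

Colimits of nets are computed disc by disc. So a morphism is an epimorphism exactly when it has dense image on every disc.

Let $D_1,\ldots,D_n$ be discs with disjoint closures. A \emph{box} $\bD$ over them is a connected component of the preimage of $D_1\times\cdots\times D_n$ in $\tC_n$. For $D$ a disc or $\CC$, let $\cB_n(D)$ be the set of boxes with all $D_i\Subset D$. Order it by $\bD\leq\bD'$ if $\bD\subseteq\bD'$ and $D_i\leq D_i'$ for all $i$. For nets $X_1,\ldots,X_n$, define
\begin{equation}\label{eqn:Day}
(X_1\otimes\cdots\otimes X_n)(D)=\operatorname*{colim}_{\bD\in\cB_n(D)}X_1(D_1)\otimes\cdots\otimes X_n(D_n).
\end{equation}
This is a net because $\cB_n(D)$ is the directed union of the $\cB_n(D')$ for $D'\Subset D$. For $n=1$ it is $X_1$, and for $n=0$ it is the constant net $\CC$. We write $\xi_1\otimes_\bD\xi_2$ for the image of a pure tensor from the box $\bD$.

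To compare iterated and multiple tensor products, we give discs the $C^\infty$ topology on their boundaries and use two standard facts.
\begin{itemize}
\item Forgetting some curves from a system of disjoint smooth Jordan curves is a locally trivial fibration \cite{Pal}.
\item The space of $n$-tuples of discs $D_i\Subset D$ with disjoint closures is weakly homotopy equivalent to the space of configurations in $D$, by choosing a point in each disc. This is a consequence of \cite{Sm}.
\end{itemize}
Thus $\cB_n(D)$, as a covering of the space of such tuples, is path connected and simply connected.

Fix $1\leq i\leq m$ and $k\geq0$, and set $n=m+k-1$. Let $\cN(D)$ be the space of \emph{nested systems} $(\bE,\bD)$ with $\bE\in\cB_m(D)$ and $\bD\in\cB_k(E_i)$, ordered componentwise. It is a bundle over $\cB_m(D)$ with fibre $\cB_k(E_i)$, so it is path connected and simply connected. Call a system \emph{standard} if all its discs are round with real centers and all its boxes contain standard points. The standard systems form a connected set. Therefore the map that forgets $E_i$ has a unique continuous lift
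\[
\kappa:\cN(\CC)\to\cB_n(\CC)
\]
taking standard systems to standard boxes. It restricts to a map $\cN(D)\to\cB_n(D)$.

\begin{prop}\label{prop:Fubini}
The map $\kappa:\cN(D)\to\cB_n(D)$ is order preserving and final. Consequently it induces natural isomorphisms
\[
X_1\otimes\cdots\otimes(Y_1\otimes\cdots\otimes Y_k)\otimes\cdots\otimes X_m\cong X_1\otimes\cdots\otimes Y_1\otimes\cdots\otimes Y_k\otimes\cdots\otimes X_m.
\]
\end{prop}
\begin{proof}
Suppose $\nu\leq\nu'$. Join $\nu$ to $\nu'$ by a path that first enlarges the outer discs and then the inner discs, monotonically. A configuration of points lying in the discs of $\kappa(\nu)$ stays in the corresponding discs along the path. Its lift to the moving box is continuous, and so constant. Hence $\kappa(\nu)\leq\kappa(\nu')$.

Finality means that for each $\bD\in\cB_n(D)$, the poset $Q=\{\nu:\bD\leq\kappa(\nu)\}$ is non-empty and connected. The map $\kappa$ is a Serre fibration, since it is a lift of a locally trivial fibration to covering spaces. Its total space is path connected and its base is simply connected. So the fibre $\kappa^{-1}(\bD)$ is non-empty and path connected.

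Given $\nu\in Q$, shrink every disc other than $E_i$ to the corresponding disc of $\bD$. This gives $\nu_0\leq\nu$. The boxes $\kappa(\nu_0)$ and $\bD$ lie over the same discs and are both contained in $\kappa(\nu)$, so they are equal.

It remains to connect two elements of the fibre within $Q$. Along a path $\nu_t$ in the fibre, only $E_i$ moves. Enlarging $E_i$ slightly gives an element of the fibre that dominates $\nu_{t'}$ for all $t'$ near $t$. By compactness, the endpoints of the path are joined by a finite zigzag of inequalities.

Since the tensor product of weak spaces preserves colimits, the left side of the displayed isomorphism, evaluated on $D$, is a colimit over $\cN(D)$. The diagram is the pullback along $\kappa$ of the diagram defining the right side. Finality identifies the two colimits.
\end{proof}

\begin{thm}\label{thm:nets}
Nets form a cocomplete braided monoidal category with unit $\CC$ and braiding $\xi_1\otimes_\bD\xi_2\mapsto\xi_2\otimes_{\sigma_1\bD}\xi_1$. The tensor product preserves colimits in each variable.
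\end{thm}
\begin{proof}
Proposition \ref{prop:Fubini} with $k=2$ identifies both $X_1\otimes(X_2\otimes X_3)$ and $(X_1\otimes X_2)\otimes X_3$ with $X_1\otimes X_2\otimes X_3$. This defines the associativity isomorphism. The case $k=0$ defines the unit isomorphisms.

The coherence axioms follow from uniqueness of lifts. A bracketing of four factors gives a colimit over a connected space of multiply nested systems. Forgetting the intermediate discs, in any order, gives a continuous lift of one and the same map, and it preserves standard systems. All orders therefore give the same isomorphism to $X_1\otimes X_2\otimes X_3\otimes X_4$. Each edge of the pentagon commutes with these isomorphisms, so the pentagon commutes. The same argument, also forgetting the disc of the unit factor, proves the triangle axiom.

Under the identifications with triple tensor products, the two sides of a hexagon axiom are induced by two lifts to $\tC_3$ of the same cyclic permutation. On a standard system, one is a counterclockwise exchange of a point with a pair of points, and the other is the composite of the two separate exchanges. These are the same braid, so the lifts agree.

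The last assertion follows from \eqref{eqn:Day}, since colimits commute with each other.
\end{proof}

In particular, tensoring with a net preserves epimorphisms.

\section{The analytic completion as a braided monoidal category}\label{sec:an}

Let $W$ be a generalized $V$-module. A \emph{symbol} in a disc $D$ is an expression
\[
s=v_1(x_1)\cdots v_k(x_k)w(z),\qquad v_a\in V,\quad w\in W,
\]
with distinct points in $D$. A \emph{correlator} on $D$ is a scalar function of symbols satisfying (S), (D), and (O). Let $\wh W(D)$ be the span of the symbols modulo the common kernel of the correlators, with the correlators as functionals. Correlators on $D$ are the same as compatible families of correlators on the discs $D'\Subset D$, so $\wh W$ is a net. Likewise, correlators for a direct limit of modules are compatible families of correlators for its terms. So $W\mapsto\wh W$ preserves direct limits.

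\begin{lem}\label{lem:dense}
For any $z_0\in D$, the vectors $w(z_0)$, $w\in W$, form a dense subspace of $\wh W(D)$.
\end{lem}
\begin{proof}
Suppose a correlator vanishes on them. By (D) and Taylor's theorem, it vanishes on all $w(z)$. By (O), induction on $k$, and the identity theorem, it vanishes on all symbols.
\end{proof}

Comparing Laurent expansions at $z$ shows that a factor $\vac(x)$ may be deleted from a symbol, and that $(L(-1)v)(x)$ acts as $\partial_xv(x)$. When $W=V$, conditions (O) and (D) also give $\cdots v(z)=\cdots v(z)\vac(z')$ in $\wh V(D)$. Thus symbols for $V$ are symmetric in all their factors.

For discs $D_1,D_2\Subset D$ with disjoint closures, concatenation of symbols defines a map
\[
\wh V(D_1)\times\wh W(D_2)\to\wh W(D).
\]
It is well defined and separately continuous, because a correlator on $D$ with one argument fixed is a correlator in the other. These maps are associative and unital, are commutative when $W=V$, and do not depend on a choice of box. Hence $\wh V$ is a commutative algebra in the category of nets, and $\wh W$ is a module for it. Recall that a module is \emph{local} if its action is unchanged by the double braiding. Here this means exactly that the action is independent of the box.

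\begin{defi}
An \emph{analytic $V$-module} is a local $\wh V$-module in the category of nets, and $\An(V)$ is the category of these. An ($n$-ary) \emph{analytic intertwining operator} is a morphism of nets $X_1\otimes\cdots\otimes X_n\to X$ between analytic modules that is $\wh V$-linear in each variable. Here $\wh V$ is moved to the $i$th variable by the braiding.
\end{defi}

Thus an analytic module has continuous vertex operators $\xi\mapsto v(x)\cdot\xi$ from $X(D')$ to $X(D)$, holomorphic in $x\in D\setminus\ov{D'}$, that commute and obey the operator product expansion of $V$.

\begin{proof}[Proof of Theorem \ref{thm:main}, through part \textup{(1)}]
We use the following theorem of Pareigis \cite{Par}. In a cocomplete braided monoidal category whose tensor product preserves colimits, the local modules for a commutative algebra form a category of the same kind under the relative tensor product. By Theorem \ref{thm:nets}, this applies to $\wh V$, and we set $\tens=\otimes_{\wh V}$.

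By the definition of the relative tensor product, $X_1\tens\cdots\tens X_n$ represents $n$-ary analytic intertwining operators. Products and iterates of binary operators are compositions of morphisms, so they exist. By Proposition \ref{prop:Fubini}, every box in $\cB_3(D)$ comes from a nested system for each of the two bracketings. For vectors $\xi_i\in X_i(D_i)$ placed in this box, the construction of the associativity isomorphism gives
\[
\cA\big(\xi_1\tens(\xi_2\tens\xi_3)\big)=(\xi_1\tens\xi_2)\tens\xi_3.\qedhere
\]
\end{proof}

We next relate analytic intertwining operators to conformal blocks.

\begin{defi}
An \emph{evaluation} of an analytic module $X$ in a generalized module $W$ is a compatible family of continuous linear maps $\ev:X(D)\to\ov W$ such that
\[
\ev(v(x)\cdot\xi)=\sum_jx^{-j-1}v_j\ev(\xi)\qquad\text{for large }|x|.
\]
\end{defi}

Lemma \ref{lem:prop}, applied to the block $e^{zL(-1)}w$, gives an evaluation of $\wh W$ in $W$ with $\ev(w(z))=e^{zL(-1)}w$. In particular, $w\mapsto w(z)$ is injective.

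\begin{lem}\label{lem:block}
Suppose $X$ has an evaluation in $W$. For any morphism $g:\wh W_1\tens\cdots\tens\wh W_n\to X$, the function
\[
\Psi_g(w;z)=\ev g\big(w_1(z_1)\tens\cdots\tens w_n(z_n)\big),
\]
computed in any box containing $z\in\tC_n$, is a conformal block.
\end{lem}
\begin{proof}
By separate continuity, $\langle w',\ev g(\cdots)\rangle$ is a correlator in each argument. So $\Psi_g$ has the derivative property and is separately holomorphic. By Hartogs's theorem it is holomorphic.

For the same reason, the morphism $a\otimes\xi\mapsto a\cdot g(\xi)$, applied to $v(x)\otimes w_1(z_1)\otimes\cdots\otimes w_n(z_n)$ and followed by $\langle w',\ev(\cdot)\rangle$, gives a holomorphic function $H(x,z)$ on $\tC_{n+1}$. Fix a standard $z$ and start with real $x>z_1$. For large $x$, we have $H=\sum_jx^{-j-1}\langle w',v_j\Psi_g(w;z)\rangle$.

Now move $x$ to a neighborhood of $z_i$ through the lower half-plane. Linearity of $g$ in the $i$th variable gives
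\[
H=\big\langle w',\ev g(\cdots\tens v(x)w_i(z_i)\tens\cdots)\big\rangle
\]
there. This is single-valued around $z_i$ and has the expansion (O). The $n$ loops obtained in this way generate $\pi_1(\CC\setminus\{z_1,\ldots,z_n\})$, so $H$ is single-valued in $x$. The residue theorem gives \eqref{eqn:Ward} for standard $z$. Analytic continuation, with $\rho=x^j$ or $(x-z_i)^{-j}$, gives it for all $z$.
\end{proof}

To construct $\check W$, let $\check W_0(D)$ be the space of $\ov W$-valued functions $\xi$ of insertions in $\CC\setminus\ov D$ satisfying (S), (O), and (O$_\infty$). Its functionals are spanned by the maps $\xi\mapsto\langle w',\xi(b)\rangle$. Set
\[
\check W(D)=\varinjlim_{D'\Subset D}\check W_0(D'),\qquad(a\cdot\xi)(b)=\xi(ba),\qquad\ev(\xi)=\xi(\emptyset).
\]
Condition (O$_\infty$) implies the vacuum and derivative properties for insertions. So $a\mapsto\langle w',\xi(ba)\rangle$ is a correlator, and the action is well defined and separately continuous. It is associative and independent of boxes. Thus $\check W$ is an analytic module with an evaluation in $W$. This evaluation is injective, by (O$_\infty$) and induction on the length of $b$.

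\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
We show that $g\mapsto\Psi_g$ is a bijection
\[
\Hom(\wh W_1\tens\cdots\tens\wh W_n,\check W)\to\CB(W_1,\ldots,W_n;W).
\]
The assertion about intertwining operators then follows from \eqref{eqn:small_n}.

If $\Psi_g=0$, then $\ev\circ g=0$ by Lemma \ref{lem:dense} and separate continuity, so $g=0$. Conversely, take a block $\Psi$, a box $\bD\in\cB_n(D)$, and symbols $a_iw_i(z_i)$ in $D_i$, where the $a_i$ are insertions. Lift $z$ to $\bD$ and set
\[
g\big(a_1w_1(z_1)\otimes\cdots\otimes a_nw_n(z_n)\big)(b)=\Psi(ba_1\cdots a_n;w;z).
\]
By Lemma \ref{lem:prop}, this lies in $\check W_0(D')$ for any $D'\Subset D$ containing the $\ov{D_i}$, and its pairing with $w'$ is a correlator in each argument. Hence $g$ is a morphism of nets. It is $\wh V$-linear in each variable because $\Psi(b;w;z)$ is symmetric and single-valued in the insertions. Clearly $\Psi_g=\Psi$.
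\end{proof}

For full faithfulness we use scaling.

\begin{lem}\label{lem:round}
If $D$ is round, then $\ev:\wh W(D)\to\ov W$ is injective.
\end{lem}
\begin{proof}
Translation of symbols by $c$ is an isomorphism $\wh W(D)\to\wh W(D+c)$. It multiplies $\ev$ by the invertible operator $e^{cL(-1)}$: after pairing with $w'$, both sides of this assertion are correlators, and they agree on the $w(z)$. So we may assume $D$ is centered at $0$.

Let $s$ be a combination of symbols with $\ev(s)=0$, and let $\lambda$ be a correlator on $D$. The points of $s$ lie in $rD$ for some $r<1$. Its module vectors generate a submodule $W_0$ on which the module automorphism $e^{2\pi iL(0)}$ is annihilated by a polynomial $p$ with $p(0)\neq0$. For $0<|q|<1/r$, with a choice of $\log q$, define a correlator for $W_0$ on $rD$ by
\[
\lambda_q\big(v_1(x_1)\cdots w(z)\big)=\lambda\big((q^{L(0)}v_1)(qx_1)\cdots(q^{L(0)}w)(qz)\big).
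\]
Let $T$ be the monodromy in $q$. The correlator $p(T)\lambda_q$ vanishes on all $w(0)$, so it is zero by Lemma \ref{lem:dense}.

By Lemma \ref{lem:exp} and (P2), we get $\lambda_q=\sum\lambda_{h,k}\,q^h(\log q)^k$, where each $\lambda_{h,k}$ is a correlator. The functional $w\mapsto\lambda_{h,k}(w(0))$ is supported in weight $h$, so it is the restriction of some $w'\in W'$. By Lemma \ref{lem:dense} again, $\lambda_{h,k}=\langle w',\ev(\cdot)\rangle$. Thus every $\lambda_{h,k}$ annihilates $s$. Taking $\log q=0$ gives $\lambda(s)=0$.
\end{proof}

\begin{lem}\label{lem:unique}
Suppose $X$ has an evaluation that is injective on round discs. Then a morphism $g:\wh W_1\to X$ is determined by $\Psi_g$.
\end{lem}
\begin{proof}
If $\Psi_g=0$, then $g(w(z))=0$ in $X(D')$ for every round disc $D'$ about $z$. Hence it is zero in $X(D)$ for every disc $D$ containing $z$. Apply Lemma \ref{lem:dense}.
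\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(2)}]
By the last two lemmas and \eqref{eqn:small_n}, the map $g\mapsto\Psi_g$ is an injection $\Hom(\wh W_1,\wh W_2)\to\Hom_V(W_1,W_2)$. It sends $\wh f$ to $f$, so it is inverse to $f\mapsto\wh f$. The other assertions were noted above.
\end{proof}

\section{Vertex tensor categories in the analytic completion}\label{sec:compare}

Fix a full monoidal subcategory $\cC$ of $\cC^1_V$. Its objects are finitely generated, so we may take it to be small. We suppress its associativity and unit isomorphisms. We now enlarge the nets $\wh N$, for $N$ in $\cC$, by allowing fields from every module in $\cC$.

A \emph{$\cC$-symbol} for $N$ in $D$ is an expression $(f;m_1,\ldots,m_n;z)$. Here $n\geq1$, the $M_i$ are objects of $\cC$, $f:M_1\tens\cdots\tens M_n\to N$ is a morphism, $m_i\in M_i$, and $z\in\tC_n(D)$. A \emph{$\cC$-correlator} is a scalar function $\lambda$ of $\cC$-symbols, linear in $f$ and in each $m_i$ and holomorphic in $z$, such that:
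\begin{enumerate}
\item[(F1)] $\lambda(f\circ(f_1\tens\cdots\tens f_n);m_1,\ldots,m_n;z)=\lambda(f;f_1m_1,\ldots,f_nm_n;z)$.
\item[(F2)] Applying $L(-1)$ to $m_i$ has the effect of $\partial/\partial z_i$.
\item[(F3)] If $\cY(m_i,t)m_{i+1}=\sum c_{h,k}t^h(\log t)^k$, then for small $t$,
\[
\lambda(f;\ldots,m_i,m_{i+1},\ldots;y\circ_it)=\sum\lambda(f;\ldots,c_{h,k},\ldots;y)\,t^h(\log t)^k
\]
in the sense of Lemma \ref{lem:exp}.
\end{enumerate}
We also allow formal integrals $\int(f;m;z)\,d\mu(z)$ against compactly supported complex measures on $\tC_n(D)$. A $\cC$-correlator acts on these by integration. Let $F(N)(D)$ be their span modulo the common kernel of the $\cC$-correlators, with the $\cC$-correlators as functionals. As before, $F(N)$ is a net. We write $m(z)=(\Id;m;z)$. The proof of Lemma \ref{lem:dense}, with (F3) in place of (O), shows that the vectors $m(z_0)$ are dense in $F(N)(D)$.

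\begin{lem}\label{lem:lax}
The functor $F$ from $\cC$ to nets is lax braided monoidal, and its structure maps $\varphi:F(M)\otimes F(N)\to F(M\tens N)$ are epimorphisms. There is an epimorphism of commutative algebras $\wh V\to F(V)$. Each $F(N)$ is an analytic $V$-module, and there is a natural epimorphism $\wh N\to F(N)$ of analytic modules.
\end{lem}
\begin{proof}
First we derive two relations in $F(N)(D)$. A vacuum vector may be deleted from a $\cC$-symbol with $n\geq2$, by (F1)--(F3) and the formulas for $l$ and $r$ in Theorem \ref{thm:Huang}. Next, if $\cR_i$ is the braiding of the factors $i$ and $i+1$, then
\begin{equation}\label{eqn:braid}
(f\circ\cR_i;\ldots,m_i,m_{i+1},\ldots;z)=(f;\ldots,m_{i+1},m_i,\ldots;\sigma_iz).
\end{equation}
It suffices to check this for $z=y\circ_it$ with $t$ small. By (F3) and (F1), the left side expands as the insertion of $e^{tL(-1)}\cY(m_{i+1},e^{\pi i}t)m_i$ at $y_i$. The right side expands as the insertion of $\cY(m_{i+1},e^{\pi i}t)m_i$ at $y_i+t$. These agree by (F2) and Taylor's theorem.

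A box over $D_1,D_2\Subset D$ determines a map $\tC_n(D_1)\times\tC_{n'}(D_2)\to\tC_{n+n'}(D)$, written $(z,z')\mapsto z*z'$. To define it, enclose the points in small discs and apply $\kappa$ twice. By uniqueness of lifts, $*$ is associative and commutes with the operations $\circ_i$. Set
\[
\varphi\big((f;m;z)\otimes(f';m';z')\big)=(f\tens f';m,m';z*z'),
\]
and use product measures for integrals. With one argument fixed, a $\cC$-correlator is a $\cC$-correlator in the other, by (P2). So $\varphi$ is a morphism of nets. It is associative, and it is unital with unit $\vac(z)$. By \eqref{eqn:braid}, it is compatible with the braidings on the vectors $m(z)\otimes m'(z')$, and hence everywhere by density. A functional vanishing on its image vanishes on all coefficients of $\cY(m,t)m'$ by (F3), so it is zero.

It follows that $F(V)$ is a commutative algebra and that each $F(N)$ is a local $F(V)$-module. Send a symbol $v_1(x_1)\cdots v_k(x_k)m(z)$ to the $\cC$-symbol whose morphism is the unit isomorphism $V\tens\cdots\tens V\tens N\to N$. Braidings with the unit object are trivial. So by \eqref{eqn:braid}, this is independent of the lift of the configuration and satisfies (S). Conditions (D) and (O) follow from (F1)--(F3). We obtain morphisms $\wh N\to F(N)$. They respect concatenation and have dense image.
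\end{proof}

Put $A=F(V)$. If the $\wh V$-action on an analytic module $X$ extends to $A$, then $X\to X\tens A$ is an epimorphism with a left inverse, and so an isomorphism. In particular $A\tens A\cong A$. Since $\wh V\to A$ remains an epimorphism after tensoring, $\wh V$-linear maps between $A$-modules are $A$-linear, and $\wh V$-balanced maps are $A$-balanced. Thus the $A$-modules in $\An(V)$ form a full subcategory $\An_\cC(V)$ that is closed under $\tens$ and has unit $A$. This proves the opening assertions of Theorem \ref{thm:compare}.

We must now show that there are enough $\cC$-correlators. For $m_i\in M_i$, let
\[
\Phi(m;z)=e^{z_nL(-1)}\cY(m_1,z_1-z_n)\cdots\cY(m_{n-1},z_{n-1}-z_n)m_n
\]
for standard $z$. By Theorem \ref{thm:Huang}, this extends holomorphically to $\tC_n$.

\begin{lem}\label{lem:Phi}
The formula $\ev(f;m;z)=\ov f\,\Phi(m;z)$ defines an evaluation of $F(N)$ in $N$. Moreover, $\Phi$ is a conformal block.
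\end{lem}
\begin{proof}
We first check that $\langle w',\ov f\,\Phi\rangle$ is a $\cC$-correlator. Conditions (F1) and (F2) are immediate. By (P1), it suffices to prove (F3) on a non-empty open set, and we may take $z_n=0$. For $i=n-1$, it is the definition of $\Phi$.

For $i<n-1$, put $z_i=z_{i+1}+t$. Consider the logarithmically convex Reinhardt domain given by $t\neq0$ and
\[
|z_1|>\cdots>|z_{i-1}|>|z_{i+1}|+|t|,\qquad|z_{i+1}|-|t|>|z_{i+2}|>\cdots>|z_n|=0.
\]
On an open subset, our function is the sum of the product series. So it is annihilated by polynomials in the monodromies of the $z_j$, $j\neq i,i+1,n$, on that subset and hence everywhere. Its coefficients with respect to these variables have the form $\langle u',\cY(m_i,z_i)\cY(m_{i+1},z_{i+1})u\rangle$. By Theorem \ref{thm:Huang}, they equal the corresponding iterates, and these are annihilated by fixed polynomials in the monodromies of $z_{i+1}$ and $t$. The function itself is therefore annihilated by those polynomials too. By Lemma \ref{lem:exp}, it is the sum of the series obtained by replacing the product with the iterate. Summing over all variables except $t$ gives (F3).

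So $\ev$ is continuous. By density it restricts to the evaluation of $\wh N$. By (P2), the coefficient of $x^{-j-1}$ at infinity in $\langle w',\ev(v(x)\cdot\xi)\rangle$ is a $\cC$-correlator in $\xi$. It agrees with $\langle w',v_j\ev(\xi)\rangle$ on the vectors $m(z)$, and hence everywhere. Thus $\ev$ is an evaluation. Finally, $\Phi$ is the block that Lemma \ref{lem:block} attaches to $\wh M_1\tens\cdots\tens\wh M_n\to F(M_1\tens\cdots\tens M_n)$.
\end{proof}

Next we let $A$ act in the presence of modules that are not $C_1$-cofinite. We adapt the method of differential equations from \cite{Hu2,Hu3}; the second of these papers allows such modules at $0$ and $\infty$.

\begin{prop}\label{prop:extend}
Let $W_1,\ldots,W_n,W$ be grading-restricted generalized modules. Assume that $n=1$, or that $n=2$ and $V$ is strongly generated by vectors of weight $1$ or $2$. Then every morphism $\wh W_1\tens\cdots\tens\wh W_n\to\check W$ extends uniquely to $\wh W_1\tens\cdots\tens\wh W_n\tens A$.
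\end{prop}
\begin{proof}
Uniqueness holds because $\wh V\to A$ is an epimorphism. Let $\Psi$ be the block of the given morphism. Fix $f:M_1\tens\cdots\tens M_k\to V$ in $\cC$ and $l\geq k$, and put $M_{k+1}=\cdots=M_l=V$. For $m\in M_1\otimes\cdots\otimes M_l$, consider
\begin{equation}\label{eqn:series}
S(m,w,w')=\sum_{d\in\ZZ}\big\langle w',\Psi\big(u_d(y_0)\,m_{k+1}(y_{k+1})\cdots m_l(y_l);w;z\big)\big\rangle,
\end{equation}
where $u_d=\pi_d\ov f\,\Phi(m_1,\ldots,m_k;q\zeta)$ and $\zeta\in\tC_k$. By $L(0)$-conjugation, $S$ is a finite sum of terms $q^\alpha(\log q)^j$ times formal power series in $q$. The coefficients are holomorphic in the other variables. Put $y_j=y_0+q\zeta_j$ for $1\leq j\leq k$.

As a series in $q$, $S$ satisfies the derivative property and the Ward identities at the points $y_1,\ldots,y_l,z_1,\ldots,z_n$. To see the latter, expand $\rho$ in powers of $q$ and apply the residue theorem to each term of \eqref{eqn:series}, using Lemma \ref{lem:prop}. The Ward identity for $\Phi$ turns the residue at $y_0$ into the sum of the residues at $y_1,\ldots,y_k$. Only finitely many terms contribute to each power of $q$.

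We now reduce to finitely many series. Give each $M_j$ an $\NN$-grading with finite-dimensional pieces by shifting conformal weights, and let $\deg m$ be the total degree. Restrict each of $w_1,\ldots,w_n,w'$ to weights in a fixed set of the form $h-\NN$, so that it ranges over a finite-dimensional space. If $\deg m$ is large, then some factor $m_j$ lies in $C_1(M_j)$. This subspace is spanned by vectors $v_{-r}m_j'$ with $r\geq1$ and $v$ of weight $\Delta\geq1$. When $n=2$, the iterate formula lets us take $v$ to be a strong generator, so that $\Delta\leq2$.

Apply the Ward identity for $v$, with $m_j'$ in the $j$th place and
\[
\rho(x)=(x-y_j)^{-r}\prod_{i=1}^n(x-z_i)^{\Delta-1}.
\]
The contributions are as follows.
\begin{itemize}
\item At $y_j$, we get $\prod_i(y_j-z_i)^{\Delta-1}\,v_{-r}m_j'$ and terms of lower degree.
\item At $z_i$, only modes $v_a$ with $a\geq\Delta-1$ occur. They do not raise the weight of $w_i$.
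\item At $\infty$, only modes with $a\leq n(\Delta-1)-r\leq\Delta-1$ occur. Their transposes do not raise the weight of $w'$.
\item At $y_{j'}\neq y_j$, the mode $v_a$, $a\geq0$, gives a term of total degree $\deg m-r-a$. Its coefficient has a pole of order at most $r+a$ along $y_{j'}=y_j$.
\end{itemize}
By induction on $\deg m$, every $S(m,w,w')$ is a linear combination of a fixed finite list of such series, with coefficients regular on $C_{l+n}$. In each step, the order of the pole at $q=0$ is at most the drop in degree. So the corresponding relations among the series $q^{\deg m}S(m,w,w')$ have coefficients holomorphic at $q=0$.

The operator $q\partial_q$ acts on $S$ as $\sum_{j\leq k}q\zeta_jL(-1)^{(j)}$, where the superscript indicates the tensor factor, and $L(-1)$ raises the degree by one. The finite vector $\widetilde S$ of normalized series $q^{\deg m}S$ therefore satisfies
\[
q\partial_q\widetilde S=K\widetilde S,
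\]
with $K$ holomorphic near $q=0$ and in the other variables. A formal solution of such a system, of the form above, converges for small $q$, locally uniformly in the other variables. This is classical; see also \cite[Appendix A]{Gu2}.

The derivatives in the $y_j$ are given by $L(-1)^{(j)}$, so locally the sum depends on $(y_0,q,\zeta)$ only through $y_1,\ldots,y_k$. The derivative in $z_i$ applies $L(-1)$ to $w_i$. We eliminate this by the Ward identity for the conformal vector with $\rho=\prod_{i'\neq i}(x-z_{i'})$. Because $n\leq2$, no other term of that identity raises the weight of $w'$ or of any $w_{i'}$. Our finite list therefore satisfies a linear system $dS=\Omega S$ with $\Omega$ holomorphic on $C_{l+n}$. A germ of a solution extends to any surrounding ball in $C_{l+n}$, by solving along rays and applying the identity theorem. So every $S(m,w,w')$ extends to $\tC_{l+n}$.

Finally, fix a box over $D_1,\ldots,D_n,D_0$, and let $a=(f;m_1,\ldots,m_k;y)$ be a $\cC$-symbol in $D_0$. Write $\Psi(a,b;w;z)$ for the continued function, where $b=m_{k+1}(y_{k+1})\cdots m_l(y_l)$ lies outside $\ov{D_0}$. Each term of \eqref{eqn:series} is single-valued in $b$ and satisfies (S), (D), (O), and (O$_\infty$) outside $\ov{D_0}$. Each term also satisfies (F1)--(F3) in $a$, by Lemma \ref{lem:Phi}. By (P2) and (P1), the continued sum has all these properties.

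As in the proof of Theorem \ref{thm:main}(3), the assignment
\[
a_1w_1(z_1)\otimes\cdots\otimes a_nw_n(z_n)\otimes a\longmapsto\big(b\mapsto\Psi(a,ba_1\cdots a_n;w;z)\big)
\]
is then a morphism of nets into $\check W$. For $a=v(y)$, the series \eqref{eqn:series} is a Taylor series, and we recover the original morphism multiplied by $v(y)$. Since $\wh V\to A$ is an epimorphism, the new morphism is $\wh V$-linear in each variable, and it is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}\textup{(1)} and \textup{(3)}]
Since $G(W_1)\tens G(W_2)\cong\wh W_1\tens\wh W_2\tens A$, part (3) follows from Proposition \ref{prop:extend} and Theorem \ref{thm:main}(3).

For grading-restricted $W$, the case $n=1$ of the proposition extends the evaluation of $\wh W$ to $G(W)$. This evaluation is injective on round discs, because the proof of Lemma \ref{lem:round} applies. Indeed, the vectors $w(z_0)$ are dense in $G(W)(D)$. A functional on $G(W)(D)$ is a compatible, balanced family of functions of a symbol and a $\cC$-symbol, which is a correlator in each. These functions are jointly holomorphic by Hartogs's theorem. The defining conditions are preserved by translation, by scaling (which applies $q^{L(0)}$ to every vector), and by integration in $q$. That proof used nothing else.

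Since $G$ preserves direct limits, the same is true when $W$ is a directed union of grading-restricted submodules. The evaluations of the submodules are compatible by density, and every vector of $G(W)(D)$ comes from one of them. By Lemma \ref{lem:unique}, we now have injections
\[
\Hom(G(W_1),G(W_2))\to\Hom(\wh W_1,G(W_2))\to\Hom_V(W_1,W_2).
\]
Their composite sends $G(f)$ to $f$, which proves (1).
\end{proof}

For part (2), we use the following criterion.

\begin{lem}\label{lem:iso}
Let $g:X\to Y$ be an epimorphism of nets. Suppose that for all $D'\Subset D$, there is a continuous linear map $\psi:Y(D')\to X(D)$ such that $\psi\circ g_{D'}$ is the structure map $X(D')\to X(D)$. Then $g$ is an isomorphism.
\end{lem}
\begin{proof}
By density, the maps $\psi$ are unique, and so they are compatible as $D'$ varies. Their colimit is a left inverse of the epimorphism $g_D$.
\end{proof}

\begin{prop}\label{prop:rigid}
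Suppose $M$ has a dual $M^*$ in $\cC$. Then the natural maps
\[
\varphi:F(M)\tens F(N)\to F(M\tens N)\qquad\text{and}\qquad\iota:\wh M\tens A\to F(M)
\]
are isomorphisms, the first for every $N$ in $\cC$.
\end{prop}
\begin{proof}
Both maps are epimorphisms by Lemma \ref{lem:lax}, so we apply Lemma \ref{lem:iso}. Let $e_M:M^*\tens M\to V$ and $i_M:V\to M\tens M^*$ be the duality morphisms. Given $D'\Subset D$, choose a round disc $B$ with center $c$ whose concentric double $2B$ has closure in $D\setminus\ov{D'}$. Fix a box over $B,D'$.

We first lift the coevaluation. The vector $i_M(\vac)$ is a finite sum of coefficients of series $\cR^{-1}\cY(m^*_\alpha,t)m_\alpha$. By \eqref{eqn:braid}, (F3), and Lemma \ref{lem:exp}, there are measures $\mu_\alpha$, lying over a small circle, such that
\[
i_M(\vac)(c)=\sum_\alpha\int\big(\Id;m_\alpha,m_\alpha^*;(c,c+t)\big)\,d\mu_\alpha(t)
\]
in $F(M\tens M^*)(B)$. Split each measure into finitely many pieces supported on short arcs. Each piece gives the product of $m_\alpha(c)$ with a vector of $F(M^*)$ on a disc around the arc, in a suitable box. Hence there is a vector
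\[
\eta\in(\wh M\otimes F(M^*))(B)\quad\text{with image } i_M(\vac)(c)\text{ in }F(M\tens M^*)(B).
\]

For the first isomorphism, consider the two morphisms
\[
\beta_1,\beta_2:F(M)\otimes F(M^*)\otimes F(M)\otimes F(N)\to F(M)\tens F(N)
\]
that map the middle two factors to $A$ by $F(e_M)\circ\varphi$ and then let $A$ act on the first or the last factor, respectively. They are equal, because $\tens$ is $A$-balanced. For $\xi\in F(M\tens N)(D')$, define $\psi(\xi)$ by applying $F(e_M\tens\Id)\circ\varphi$ to the last two factors of $\eta\otimes\xi$. This is continuous in $\xi$. For $\chi\in(F(M)\otimes F(N))(D')$, associativity of $\varphi$ gives
\[
\psi(\varphi(\chi))=\beta_2(\eta\otimes\chi)=\beta_1(\eta\otimes\chi).
\]
In $\beta_1$ we may multiply the first two factors first, which replaces $\eta$ by $i_M(\vac)(c)$. The identity $(\Id\tens e_M)\circ(i_M\tens\Id)=\Id_M$ then shows that $\beta_1(\eta\otimes\chi)$ is the image of $\chi$. So $\varphi$ is an isomorphism.

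For the second, define $\psi:F(M)(D')\to G(M)(D)$ by applying $F(e_M)\circ\varphi$ to the last two factors of $\eta\otimes\xi$. The same duality identity shows that $\iota\circ\psi$ is the structure map. For $m\in M$, the vector
\[
\delta(z)=\psi(m(z))-m(z)
\]
is defined by the same formula for every $z$ in the universal cover of $D\setminus\ov B$. It is holomorphic in $z$ after pairing with any functional.

If $z\in2B\setminus\ov B$, then $\delta(z)$ comes from a vector of $G(M)(2B)$ annihilated by $\iota$. The evaluation of $G(M)$ equals $\ev\circ\iota$ by density, and it is injective on the round disc $2B$. So $\delta(z)=0$ for these $z$, and then for all $z$ by analytic continuation. The vectors $m(z)$ with $z\in D'$ span a dense subspace of $G(M)(D')$. Hence $\psi\circ\iota$ is the structure map, and $\iota$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}\textup{(2)}]
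If $\cC$ is rigid, Lemma \ref{lem:lax} and Proposition \ref{prop:rigid} show that $F:\cC\to\An_\cC(V)$ is braided monoidal and naturally isomorphic to $G|_\cC$.

In \cite[Section 5]{CMY}, the tensor product of $X_1$ and $X_2$ in $\Ind(\cC)$ is the direct limit of $M_1\tens M_2$ over their $\cC$-submodules $M_i\subseteq X_i$, with constraints induced from $\cC$. Both $G$ and the tensor product of $\An(V)$ preserve direct limits. So the isomorphisms $G(M_1)\tens G(M_2)\cong G(M_1\tens M_2)$ pass to the limit. The coherence conditions can be checked on $\cC$-submodules, where they already hold.
\end{proof}

\section{Examples and applications}\label{sec:exam}

We begin with extensions.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $\wh U$ be the unit object of $\An(U)$. Correlators for $U$ restrict to correlators for $V$, so inclusion of symbols is a morphism $\wh V\to\wh U$ of commutative algebras in the category of nets. Restriction makes every local $\wh U$-module $X$ a local $\wh V$-module. By associativity, its action factors through $\wh U\otimes_{\wh V}X$. Thus $\wh U$ is a commutative algebra in $\An(V)$, and $X$ is a local module for it there.

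Conversely, composing with the epimorphism $\wh U\otimes X\to\wh U\otimes_{\wh V}X$ turns a local module in $\An(V)$ into a local module in nets. These constructions are mutually inverse. In both categories, the tensor product is the quotient of $X_1\otimes X_2$ that represents $\wh U$-balanced maps, and the constraints are induced from those of nets.
\end{proof}

\begin{exam}
Let $V_c$ be the universal Virasoro vertex operator algebra at any central charge $c\in\CC$, and let $M_i$ be the Verma module of lowest weight $h_i\in\CC$. Conformal blocks for $V_c$ are governed by the Ward identities for vector fields alone; see \cite{FBZ}. Vector fields on $\mathbb{P}^1$ vanishing at $n+1$ points form the line bundle $\mathcal{O}(1-n)$. For $n\geq2$ it has no global sections, and its first cohomology has dimension $n-2$. By the Poincar\'e--Birkhoff--Witt theorem, the coinvariants of three Verma modules are therefore one-dimensional. Those of four are freely generated by one operator $L(-1)$. Theorem \ref{thm:main} gives
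\[
\Hom(\wh M_1\tens\wh M_2,\check W)\cong\CC\qquad\text{for }W=M_0'\text{ and every }h_0\in\CC.
\]
So a single object contains the whole continuum of fusion channels.

Likewise, $\Hom(\wh M_1\tens\wh M_2\tens\wh M_3,\check W)$ is the space of all holomorphic functions of the cross ratio on the universal cover of $\CC\setminus\{0,1\}$. Each of these blocks factors uniquely through $\wh M_1\tens\wh M_2$ and also through $\wh M_2\tens\wh M_3$. This includes blocks with essential singularities.

When $V_c$ is simple, $\cC^1_{V_c}$ is closed under contragredients \cite{CJORY} and is rigid \cite{Mc}. All three parts of Theorem \ref{thm:compare} then apply. We obtain one braided monoidal category containing all grading-restricted Virasoro modules of central charge $c$. Its tensor product represents all their intertwining operators, and it contains the direct limit completion from \cite{CMY} as a full braided monoidal subcategory.
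\end{exam}

\begin{exam}
Let $V$ be a universal or simple affine vertex operator algebra of any rank at non-critical level. Relaxed highest-weight modules and their spectral flows are generalized modules. Theorem \ref{thm:main} applies to them, although their conformal weight spaces may be infinite dimensional and their weights unbounded below. The same holds for generalized modules of affine $W$-algebras and of the $\mathcal{B}_p$ algebras discussed in \cite{CMY}.
\end{exam}

\begin{exam}
By Theorem \ref{thm:ext}, every vertex operator algebra gives a commutative algebra in the analytic completion for its own Virasoro subalgebra, and all its generalized modules give local modules. For the singlet algebras, this includes the typical modules, which were observed in \cite{CMY} to lie outside the Virasoro direct limit completion.
\end{exam}

\end{document}
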